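\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bfk{{\mathbf k}}\def\calP{{\mathcal P}}\def\calT{{\mathcal T}}
\def\pa{\partial}\def\osusp{{\mathbf s}\,}\def\odesusp{{\mathbf s}^{-1}}
\def\Ass{{\mathcal A}\mathit{ss}}
\def\tAss{t\Ass}\def\pAss{p\Ass}
\def\ttAss{t\widetilde{\Ass}{}}\def\ptAss{p\widetilde{\Ass}{}}

\title[Koszulness of $n$-ary operads]
{(Non-)Koszulness of operads for $n$-ary algebras, read off at the root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Markl and Remm that tells
which operads for totally and partially associative $n$-ary algebras
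are Koszul. The proof works for every $n \geq 2$. The Koszul cases
come from one triangular matrix, the non-Koszul ones from the Leibniz
rule and the pigeonhole principle.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note concerns the operad $\tAss^n_d$ for algebras with a totally
associative operation of arity $n$ and degree $d$, and three families
derived from it. Markl and Remm~\cite{MR} proved that $\tAss^n_d$ is
Koszul for $d$ even, and that it is not Koszul for $d$ odd and
$n \leq 7$. Their first claim rests on Hoffbeck's
Poincar\'e--Birkhoff--Witt criterion~\cite{H}, the second on Poincar\'e
series and complex analysis. The bound on $n$ was removed by Dotsenko,
Markl and Remm~\cite{DMR}. We prove both claims, for all $n$, by
looking at the root vertices of the trees in the cobar construction.

{\em Section~\ref{sec:cobar}\/} lists the generalities on Koszul
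duality that we take from the literature. In {\em
Section~\ref{sec:families}\/} we define the four families and write
down the complex of planar trees that governs all of them. The material
of these two sections is known, and the reduction to a single family
and Lemma~\ref{combs} come from~\cite{MR}. What we need about the four
families is proved again here.

{\em Section~\ref{sec:main}\/} contains the theorem and the two short
arguments that prove it, Propositions~\ref{even} and~\ref{odd}. In {\em
Section~\ref{sec:open}\/} we point out a question which they leave
unanswered.

We end with the sources of the ideas. The closest work is~\cite{DMR},
and the plan of disproving Koszulness by an explicit cycle of the cobar
construction is taken from there. So is, as we recall it, the device of
detecting the cycle by the coefficient of one tree. The core
of~\cite{DMR} is a combinatorial lemma which writes a comb with $n+1$
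vertices as a boundary. It divides the edges of trees into regular and
singular ones, gives each tree a signed product of factorials as its
coefficient, and checks the resulting cancellations. Our cycle needs no
such lemma, since it exists because $n$ non-negative integers with sum
$n+1$ cannot all be smaller than~$2$.

The operator $\delta$ that produces this cycle is a right
multiplication for Gerstenhaber's pre-Lie product~\cite{Ger}. To our
recollection, that product is also used in~\cite[Section~5]{DMR2},
where the analogous operads for Lie $n$-algebras are treated. In the
Koszul case, the idea of singling out the leftmost input goes back to
Gnedbaye~\cite{Gn}, and it also underlies the methods of~\cite{DK,H}.
No result of these papers is used below.

\vskip .3em
\noindent
{\bf Conventions.} The ground field $\bfk$ has characteristic zero and
$n \geq 2$ is fixed. Operads are graded and obey the Koszul sign rule.
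We write $\Gamma$ for the free operad functor, $\#$ for the linear
dual, $\downarrow$ for the shift of degrees by $-1$, and ${\mathbf s}$
for the operadic suspension.

\section{The cobar construction recalled}
\label{sec:cobar}

Let $\calP$ be a quadratic operad whose generators form a
finite-dimensional $\Sigma$-module concentrated in arity $n$. It is
graded by the {\em weight\/}, the number of generators in a
composition. Let $\overline\calP$ be its part of positive weight. The
cobar construction of $\calP^\#$ is the dg-operad
\[
\Omega_\calP := \big(\Gamma(\downarrow\!\overline\calP{}^\#),\pa\big),
\]
where $\pa$ is given on generators by the dual of the
$\circ_i$-compositions of $\calP$. The operad $\calP$ is {\em Koszul\/}
if the canonical map from the dual bar construction
$\osusp\Omega_\calP$ to the quadratic dual $\calP^!$ is a homology
isomorphism.

The operad $\Omega_\calP$ is spanned by decorated trees. Let a vertex
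whose decoration has weight $k$ contribute $k-1$, and call the sum of
these contributions the {\em excess\/} of the tree (it is the syzygy
degree of~\cite{LV}). The differential lowers the excess by one. We
denote by $H_j$ the homology in excess $j$.

\begin{fact}
\label{standard}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\calP$ is Koszul,
\item[(ii)] $H_j(\Omega_\calP) = 0$ for all $j > 0$,
\item[(iii)] $\calP^!$ is Koszul,
\item[(iv)] $\osusp\calP$ is Koszul.
\end{itemize}
\end{fact}

The equivalence of (i)--(iii) is textbook material, see
\cite[Sections~7.3 and~7.4]{LV}, or \cite[Section~4.1]{GK} for $n=2$.
Condition (ii) restates the definition, because the canonical map kills
the trees of positive excess and is always an isomorphism on $H_0$. As
for (iv), the functor $\Gamma$ commutes with
${\mathbf s}$~\cite[Proposition~II.3.20]{MSS}, which gives
$\Omega_{\osusp\calP} \cong \odesusp\Omega_\calP$. In each arity
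$\odesusp$ only shifts the complex and twists the action of the
symmetric group, so it does not affect~(ii).

\section{Four families and one complex}
\label{sec:families}

\begin{definition}[\cite{MR}]
Let $\mu$ be an operation of arity $n$ and degree $d$, with no
symmetry. The operads $\tAss^n_d$ and $\pAss^n_d$ are generated by
$\mu$ subject, respectively, to
\[
\mu \circ_i \mu = \mu \circ_j \mu \quad (1 \leq i,j \leq n)
\qquad \mbox{and} \qquad
\sum_{i=1}^n (-1)^{(i+1)(n-1)} \mu \circ_i \mu = 0.
\]
Further, $\ttAss^n_d := \osusp \tAss^n_{d-n+1}$ and
$\ptAss^n_d := \odesusp \pAss^n_{d+n-1}$.
\end{definition}

The quadratic dual of $\tAss^n_e$ has a generator $\mu'$ of degree
$n-2-e$. The pairing that defines its relations sends
$(\mu' \circ_i \mu',\ \mu \circ_j \mu)$ to $(-1)^{(i+1)(n-1)}$ if
$i=j$, and to $0$ otherwise. The differences
$\mu \circ_i \mu - \mu \circ_j \mu$ are therefore annihilated precisely
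by the multiples of the partial associativity relation. Hence
\begin{equation}
\label{duals}
\pAss^n_d = (\tAss^n_{n-2-d})^!
\qquad \mbox{and} \qquad
\ptAss^n_d = \odesusp(\tAss^n_{-d-1})^!.
\end{equation}

So we can concentrate on $\tAss^n_d$. Its relations do not permute the
inputs. Its cobar construction is thus, in arity $a$, the sum of $a!$
copies of the cobar construction of the {\em non-symmetric\/} operad
$\calT$ with the same presentation. Let $\eta_k \in \calT$ be the left
comb with $k$ vertices, i.e.\ $\eta_1 := \mu$ and
$\eta_{k+1} := \eta_k \circ_1 \mu$.

\begin{lemma}
\label{combs}
Each composition of $k$ copies of $\mu$ equals $\pm\eta_k$ in $\calT$,
with the plus sign if $d$ is even. Moreover, $\eta_k = 0$ if and only
if $d$ is odd and $k \geq 3$.
\end{lemma}

\begin{proof}
If a vertex is attached to the $i$th input of another one and $i>1$,
replace this occurrence of $\mu \circ_i \mu$ by $\mu \circ_1 \mu$. The
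number of leaves lying to the left of the moved vertex drops, while for
the other vertices it does not change. So the process stops, and it can
stop only at the left comb.

If $d$ is even or $k \leq 2$, no signs occur. The relations of weight
$k$ are then spanned by differences of two trees. The functional with
value $1$ on each tree vanishes on them, so $\eta_k \neq 0$.

Let $d$ be odd. The operad axioms give
$\eta_2 \circ_{i+j-1} \mu = (\mu \circ_i \mu) \circ_{i+j-1} \mu
= \mu \circ_i \eta_2$ for $1 \leq i,j \leq n$. Consequently
\[
\eta_3 = \mu \circ_1 \eta_2 = \eta_2 \circ_n \mu = \mu \circ_n \eta_2
= \eta_2 \circ_{2n-1} \mu.
\]
The last term is $(\mu \circ_1 \mu) \circ_{2n-1} \mu =
-(\mu \circ_n \mu) \circ_1 \mu = -\eta_3$, as two odd operations are
interchanged. Thus $\eta_3 = 0$, and the longer combs vanish with it.
\end{proof}

By the lemma, $A := \Omega_\calT$ is the free non-symmetric operad with
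one generator $m_k$ for each nonzero $\eta_k$. This generator has arity
$k(n-1)+1$ and degree $-kd-1$. After changing the signs of the
generators if necessary,
\begin{equation}
\label{diff}
\pa m_k = \sum_{p+q=k}\ \sum_{i=1}^{p(n-1)+1} m_p \circ_i m_q
\qquad (p,q \geq 1).
\end{equation}
For $d$ even, all $m_k$ with $k \geq 1$ are present. For $d$ odd, there
are only $m_1$ and~$m_2$.

We regard $A = \bigoplus_{a \geq 1} A(a)$ as a complex with a basis of
planar trees. A tree is either the single leaf $x$ (the operadic unit),
or it has the form $m_k(u_1,\ldots,u_r)$ with $r = k(n-1)+1$, with the
{\em root\/} $m_k$ and with trees $u_1,\ldots,u_r$ as its {\em
branches\/}. We abbreviate $m_k(x,\ldots,x)$ to $m_k$. The differential
of a tree is the signed sum of all ways to split one of its vertices as
in~(\ref{diff}). By Fact~\ref{standard},
\begin{equation}
\label{test}
\mbox{$\tAss^n_d$ is Koszul if and only if $H_j(A) = 0$ for all $j>0$.}
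\end{equation}

\section{Koszulness -- the two parities}
\label{sec:main}

The aim of this section is the following theorem, summarized in
Figure~\ref{table}. It contains the main theorem of~\cite{MR}, whose
negative part assumes $n \leq 7$, as well as its extension
in~\cite{DMR}.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|}
\hline
\mbox{operad} & \mbox{obtained from $\tAss^n_e$ with} &
\mbox{Koszul exactly when}
\\ \hline
\tAss^n_d  & e = d     & d \mbox{ is even}       \\
\pAss^n_d  & e = n-2-d & n-d \mbox{ is even}     \\
\ttAss^n_d & e = d-n+1 & n-d \mbox{ is odd}      \\
\ptAss^n_d & e = -d-1  & d \mbox{ is odd}
\\ \hline
\end{array}
\]
\caption{\label{table}The four families, for an arbitrary $n \geq 2$.}
\end{figure}

\begin{theorem}
\label{main}
For all $n \geq 2$ and all integers $d$,
\begin{itemize}
\item[--] $\tAss^n_d$ is Koszul if and only if $d$ is even,
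\item[--] $\pAss^n_d$ is Koszul if and only if $n-d$ is even,
\item[--] $\ttAss^n_d$ is Koszul if and only if $n-d$ is odd, and
\item[--] $\ptAss^n_d$ is Koszul if and only if $d$ is odd.
\end{itemize}
\end{theorem}

By the definitions and~(\ref{duals}), each of these operads arises, by
duality and (de)suspension, from the operad $\tAss^n_e$ shown in the
table. In every row the last column says that $e$ is even. By
Fact~\ref{standard} it is therefore enough to prove the first claim,
and this follows from~(\ref{test}) and Propositions~\ref{even}
and~\ref{odd} below.

\begin{proposition}
\label{even}
If $d$ is even, then $H_j(A) = 0$ for all $j > 0$.
\end{proposition}

\begin{proof}
We show that $H_j(A(a)) = 0$ for $j>0$ by induction on the arity $a$.
The case $A(1) = \bfk x$ is trivial. For $a>1$, sort the trees by their
roots to get $A(a) = S \oplus U \oplus V$, where
\begin{itemize}
\item[--] $S$ is spanned by the trees with root $m_1$ and first
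  branch $x$,
\item[--] $V$ by the trees with root $m_1$ and first branch different
  from $x$, and
\item[--] $U$ by the trees with root $m_k$, $k \geq 2$.
\end{itemize}
Since $\pa m_1 = 0$, the space $S$ is a subcomplex. Removing the root
identifies it, up to an overall shift and sign, with
\begin{equation}
\label{S}
\bigoplus_{a_2 + \cdots + a_n = a-1}
A(a_2) \otimes \cdots \otimes A(a_n),
\end{equation}
and preserves the excess. By induction and the K\"unneth formula,
$H_j(S) = 0$ for $j>0$. It remains to see that the quotient
$A(a)/S = U \oplus V$ is acyclic.

Let $\varphi : U \to V$ be the component of its differential. A root
$m_1$ can be created only by splitting the root, so, modulo $S$,
\[
\varphi\big(m_k(u_1,\ldots,u_r)\big) = \sum_{i=1}^n \pm\,
m_1\big(u_1,\ldots,u_{i-1},m_{k-1}(u_i,\ldots,u_{i+r-n}),\ldots,u_r\big).
\]
The term with $i=1$ defines a bijection from the basis of $U$ to the
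basis of $V$, whose inverse contracts the edge at the first input of
the root. In the other terms the first branch is $u_1$, which has fewer
leaves than $m_{k-1}(u_1,\ldots,u_{r-n+1})$. If we order the basis of
$V$ by the number of leaves of the first branch, the matrix of
$\varphi$ thus becomes triangular with $\pm1$ on the diagonal. So
$\varphi$ is bijective. This means that, in the quotient, $\pa$ is
injective on $U$ and $A(a)/S = U \oplus \pa U$. Such a complex is
acyclic.
\end{proof}

\begin{remark}
By~(\ref{S}), the same induction shows that $H_0(A)$ has a basis formed
by the trees of excess $0$ in which the first input of each vertex is a
leaf. This recovers the description of free partially associative
algebras in the Koszul case given in~\cite{Gn} and~\cite[Section~6]{MR}.
\end{remark}

\begin{proposition}
\label{odd}
If $d$ is odd, then $H_1(A) \neq 0$.
\end{proposition}

\begin{proof}
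Now $A$ has only the generators $m := m_1$ and $\xi := m_2$. The degree
of $m$ is even, $\pa m = 0$ and $\pa \xi = \sum_i m \circ_i m$. Let
$\delta : A \to A$ be the sum of all ways to graft $m$ on a leaf,
\[
\delta u := \sum_{i=1}^a u \circ_i m \qquad \mbox{for } u \in A(a).
\]
As $m$ is an even cycle, $\delta$ commutes with $\pa$ and satisfies the
Leibniz rule
$\delta\, m(u_1,\ldots,u_n) = \sum_i m(u_1,\ldots,\delta u_i,\ldots,u_n)$
without signs. Since $\delta x = m$ and $\delta m = \pa\xi$,
\begin{equation}
\label{bdry}
\delta^k x = \pa(\delta^{k-2}\xi) \qquad \mbox{for } k \geq 2.
\end{equation}

Applying the Leibniz rule $n+1$ times to $m = m(x,\ldots,x)$, we get
\[
\pa(\delta^n \xi) = \delta^{n+1} m =
\sum_{k_1 + \cdots + k_n = n+1} \frac{(n+1)!}{k_1! \cdots k_n!}\
m(\delta^{k_1}x,\ldots,\delta^{k_n}x).
\]
In each summand some $k_i$ is at least $2$. All $\delta^k x$ are even
cycles, so by~(\ref{bdry})
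\[
m(\delta^{k_1}x,\ldots,\delta^{k_n}x) =
\pa\, m(\delta^{k_1}x,\ldots,\delta^{k_i-2}\xi,\ldots,\delta^{k_n}x).
\]
Therefore $\pa(\delta^n\xi) = \pa w$, where $w$ is a combination of
trees of excess $1$ {\em with root $m$\/}, and $z := \delta^n\xi - w$
is a cycle of excess $1$.

Consider the tree
\[
\tau := \xi(\underbrace{m,\ldots,m}_{n},\underbrace{x,\ldots,x}_{n-1}).
\]
Its coefficient in $\delta^n\xi$ is $n!$, the number of orders in which
its $n$ copies of $m$ can be grafted. It does not occur in $w$, since
its root is $\xi$. So it occurs in $z$. On the other hand, $\pa$
replaces a vertex $\xi$ by two adjacent vertices $m$, hence every tree
occurring in a boundary has two adjacent vertices $m$. The tree $\tau$
has no such pair, and $z$ is not a boundary.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{example}
For $n=2$, which is the case of anti-associative algebras, the cycle is
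\[
z = \delta^2\xi - m(\delta\xi,x) - 3\,m(\xi,m) - 3\,m(m,\xi)
- m(x,\delta\xi),
\]
and $\tau = \xi(m,m,x)$ occurs in it with coefficient $2$. It has arity
$5$, the arity in which \cite[Section~5]{MR} finds four extra
generators of the minimal model.
\end{example}

\section{An open problem}
\label{sec:open}

The cycle $z$ has weight $n+2$. Conjecture~B of~\cite{MR2}, on the
length of the gap in the minimal model of the non-Koszul operads
$\pAss^n_d$, predicts that no smaller weight can serve. That is, for
$d$ odd, $H_j(A)$ should vanish for $j>0$ in all weights up to $n+1$.
Theorem~\ref{main} does not depend on this, and our argument does not
decide it.

\begin{thebibliography}{99}

\bibitem{DK}
V.~Dotsenko and A.~Khoroshkin,
\emph{Gr\"obner bases for operads},
Duke Math. J. \textbf{153} (2010), 363--396.

\bibitem{DMR}
V.~Dotsenko, M.~Markl and E.~Remm,
\emph{Non-Koszulness of operads and positivity of Poincar\'e series},
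Doc. Math. \textbf{25} (2020), 309--328.

\bibitem{DMR2}
V.~Dotsenko, M.~Markl and E.~Remm,
\emph{Veronese powers of operads and pure homotopy algebras},
arXiv:1706.04893.

\bibitem{Ger}
M.~Gerstenhaber,
\emph{The cohomology structure of an associative ring},
Ann. of Math. \textbf{78} (1963), 267--288.

\bibitem{GK}
V.~Ginzburg and M.~Kapranov,
\emph{Koszul duality for operads},
Duke Math. J. \textbf{76} (1994), 203--272.

\bibitem{Gn}
A.V.~Gnedbaye,
\emph{Op\'erades des alg\`ebres $(k+1)$-aires},
in Operads: Proceedings of Renaissance Conferences,
Contemp. Math. \textbf{202}, Amer. Math. Soc., 1997, 83--113.

\bibitem{H}
E.~Hoffbeck,
\emph{A Poincar\'e--Birkhoff--Witt criterion for Koszul operads},
Manuscripta Math. \textbf{131} (2010), 87--110.

\bibitem{LV}
J.-L.~Loday and B.~Vallette,
\emph{Algebraic Operads},
Grundlehren Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem{MR}
M.~Markl and E.~Remm,
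\emph{(Non-)Koszulness of operads for $n$-ary algebras, galgalim and
other curiosities}, arXiv:0907.1505.

\bibitem{MR2}
M.~Markl and E.~Remm,
\emph{Operads for $n$-ary algebras -- calculations and conjectures},
arXiv:1103.3956.

\bibitem{MSS}
M.~Markl, S.~Shnider and J.~Stasheff,
\emph{Operads in Algebra, Topology and Physics},
Math. Surveys Monogr. \textbf{96}, Amer. Math. Soc., 2002.

\end{thebibliography}

\end{document}
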